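\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\Net{\mathcal{N}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dn}[1]{\lfloor #1 \rfloor}
\newcommand{\up}[1]{\lceil #1 \rceil}

\begin{document}

\title[The Critical Group without Finiteness or Halting]{The Critical Group of an Abelian Network without Finiteness or Halting}
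\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abelian network, burning algorithm, chip-firing, conserved quantity, critical group, forbidden subconfiguration, rotor walk}
\subjclass[2020]{05C25, 05C50, 20M14, 20M35, 68Q10}

\begin{abstract}
Bond and Levine proved that the critical group of a finite irreducible abelian network that halts on all inputs acts freely and transitively on its recurrent states. We allow infinite graphs, infinite state spaces and networks that run forever, and show that the conclusion holds if and only if the network has no nonnegative conserved quantity. When there are conserved quantities, the subgroup preserving them acts freely and transitively at every high level, provided that the graph is finite or the processors have bounded size. In the latter case we find the optimal threshold. For finite strongly connected networks we give a single definition of recurrence and a single burning test, answering a question of Chan and Levine. In the critical case we find the optimal bounds on the difference in size between recurrent classes of the same level.
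\end{abstract}

\maketitle

\section{Introduction}

The recurrent sandpiles on a finite graph with a sink are permuted freely and transitively by the cokernel of the reduced Laplacian \cite{Dha90}. Bond and Levine extended this fact to \emph{abelian networks}, which are systems of communicating automata whose behavior does not depend on the order in which messages are read. To an irreducible network with alphabet $A$ they attach a lattice $K \subset \Z^A$ and a production map $P : K \to \Z^A$. Their main theorem \cite[Theorems 3.3 and 3.11]{BL3} says that feeding letters to the network induces a free and transitive action of the \emph{critical group}
	\[ \Z^A/(I-P)K \]
on the recurrent states. Every network splits into irreducible pieces, so the real hypotheses are these three:
\begin{enumerate}
\item The underlying graph is finite.
\item Each processor has finitely many states.
\item The network halts on all inputs.
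\end{enumerate}
The first excludes sandpiles on $\Z^d$, the second excludes the oil and water model of \cite{BL1}, and the third excludes networks in which letters multiply. Our aim is to remove all three, and to put in their place one condition that is both necessary and sufficient.

The closest earlier work is that of Chan and Levine \cite{CL22}, who keep (1) and (2) and drop (3). They replace states by \emph{components} of the digraph of legal executions, an idea that we adopt. They show that $\Z^A/(I-P)K$ is the Grothendieck group of a monoid acting on components, and that its torsion subgroup acts freely on a certain set of components \cite[Theorem 1.1]{CL22}. For strongly connected networks in which $P$ has spectral radius $1$, they show that this action is transitive at all but finitely many levels \cite[Theorem 1.2]{CL22}. Hypothesis (1) has been removed for sandpiles that lose mass throughout the graph, by Maes, Redig and Saada \cite{MRS04}, Schmidt and Verbitskiy \cite{SV09}, and Kalinin and Khramov \cite{KK23}. As in \cite{KK23}, our inputs on an infinite graph will be bounded functions. Hypothesis (2) is retained in the recent application of the critical group to chemical reaction networks \cite{FRBM25}.

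\subsection{Main results}

Let $\Net$ be an irreducible abelian network, subject only to the conventions of \S\ref{s.defs} that make bounded inputs meaningful. In \S\ref{s.KP} we define $K$ and $P$ without assuming (1)--(3). We then set $\Crit \Net = \Lambda/(I-P)K$, where $\Lambda$ is the group of bounded functions $A \to \Z$. A \emph{conserved quantity} is a normalized positive linear functional that vanishes on $(I-P)K$.

Our main result, Theorem~\ref{t.main}, is the following.
\begin{quote}
\emph{$\Net$ has a recurrent component if and only if it has no conserved quantity. In that case the whole group $\Crit \Net$ acts freely and transitively on the recurrent components.}
\end{quote}
For a halting network, components are the same as states. The group may be infinite, even when $\Net$ is finite.

When there are conserved quantities, the most one can ask for is a free and transitive action of the subgroup that preserves them, on each of their joint level sets. We prove this for all high levels under hypothesis (1) alone (Theorem~\ref{t.finitealphabet}), and under a uniform version of hypothesis (2) alone (Theorem~\ref{t.threshold}). The second theorem comes with an explicit threshold, which is optimal. Neither theorem needs strong connectivity or any assumption on the spectrum of $P$. An example in \S\ref{s.levels} shows that the statement is false if both hypotheses are dropped.

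The last two sections concern finite strongly connected networks and problems raised in \cite[Chapter 8]{CL22}. In \S\ref{s.burning} we give one definition of recurrent configuration and one burning test for all values of the spectral radius, which answers \cite[Question 8.1]{CL22}. For spectral radius at most $1$ we also give a forbidden subconfiguration test. In \S\ref{s.size} the spectral radius is $1$. There we show that the numbers of recurrent configurations in two components of level $m$ differ by $O(m^{\#A-2})$, and by $O(m^{\#A-3})$ if the graph has no loops. Both exponents are optimal. For rotors on a cycle we compute these numbers exactly.

\subsection{Review of monoid actions}
\label{s.monoid}

We need only a version for actions of the Grothendieck group construction; see \cite{Gri01} and \cite[Chapter 2]{CL22}. Let $A$ be a nonempty set. Write $\ell^\infty$ for the space of bounded real functions on $A$, write $\Lambda$ for the subgroup of integer-valued functions, and write $\Lambda_+$ for the monoid of nonnegative elements of $\Lambda$. Inequalities, maxima $x \vee y$, minima $x \wedge y$ and positive parts $x^+$ are taken coordinatewise. The indicator of $a \in A$ is $1_a$, and $\one$ is the constant function $1$.

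Let $\Lambda_+$ act on a nonempty set $X$. The points $x\xi$ for $x \in \Lambda_+$ are \emph{accessible} from $\xi$. Assume that the action is \emph{irreducible}: for any two points, some point is accessible from both. Its \emph{kernel} is
	\[ H = \{ x-y \,:\, x,y \in \Lambda_+ \text{ and } x\xi = y\xi \text{ for some } \xi \in X \}. \]

\begin{lemma}
\label{l.monoid}
Fix a base point $\xi_0 \in X$.
\begin{enumerate}
\item[(i)] $H$ is a subgroup of $\Lambda$.
\item[(ii)] If $x,y \in \Lambda_+$ and $x-y \in H$, then for every $\xi \in X$ there is a $z \in \Lambda_+$ with $(x+z)\xi = (y+z)\xi$.
\item[(iii)] Setting $\kappa(\xi) = y-x+H$ whenever $x\xi = y\xi_0$ defines a map $\kappa : X \to \Lambda/H$, and $\kappa(x\xi) = x+\kappa(\xi)$.
\item[(iv)] $\kappa(\xi) = \kappa(\eta)$ if and only if $z\xi = z\eta$ for some $z \in \Lambda_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
A relation $x\xi = y\xi$ is inherited by every point accessible from $\xi$. So any two such relations hold at a common point, where they can be added. This proves (i).

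For (ii), write $x-y = x'-y'$ with $x'\xi' = y'\xi'$, and choose $z'$ so that $z'\xi$ is accessible from $\xi'$. Then $(x+y'+z')\xi = (y+x'+z')\xi = (y+y'+z')\xi$.

If $x\xi = y\xi_0$ and $x'\xi = y'\xi_0$, then $(x'+y)\xi_0 = (x+y')\xi_0$. So $\kappa$ is well defined, and (iii) follows.

Suppose $\kappa(\xi) = \kappa(\eta)$, and choose $x,y$ with $x\xi = y\eta$. Then $x-y \in H$, so (ii) gives $(y+z)\xi = (x+z)\xi = (y+z)\eta$ for some $z$. The converse in (iv) follows from (iii).
\end{proof}

We call $\kappa(\xi)$ the \emph{class} of $\xi$. As in \cite[Lemma 1.2]{BL3}, a point is \emph{recurrent} if it is accessible from every point. When there are no recurrent points we will use the following substitute.

\begin{definition}
A \emph{core} is a nonempty set $R \subset X$ that every $x \in \Lambda_+$ maps injectively into itself.
\end{definition}

By Lemma~\ref{l.monoid}(iv), a nonempty set closed under the action is a core if and only if $\kappa$ is injective on it.

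\section{Abelian networks}

\subsection{Processors and states}
\label{s.defs}

We follow \cite{BL1}. Each vertex $v$ of a directed graph $(V,E)$ carries a processor, with a finite input alphabet $A_v$ and an arbitrary state space $Q_v$. The graph may be infinite and may have loops and multiple edges. On reading a letter, a processor changes state and sends a word along each outgoing edge. Permuting the letters read does not change the final state, and changes the words sent only by a permutation.

Let $A = \sqcup_v A_v$. For $n \in \Lambda_+$ and $q \in \prod_v Q_v$, suppose the network starts in state $q$ and reads $n_a$ copies of each letter $a$. Write $t_n q$ for the resulting state and $M(n,q)_b$ for the number of letters $b$ sent. Then
	\begin{equation} \label{e.cocycle} t_{m+n} = t_m t_n, \qquad M(m+n,q) = M(m,q) + M(n,t_m q). \end{equation}
Each $M(n,q)_b$ is a sum over $v$ of nondecreasing functions of the finitely many coordinates of $n$ in $A_v$. Hence $M(\cdot,q)$ is nondecreasing and commutes with increasing pointwise limits.

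The state space of $\Net$ is a nonempty set $Q \subset \prod_v Q_v$, closed under the maps $t_n$, on which $t$ acts irreducibly. This is no restriction, since $\prod_v Q_v$ is a disjoint union of such sets. We require that $M(n,q)$ be bounded for each $n \in \Lambda_+$ and $q \in Q$. This is automatic on a finite graph. It also holds on a graph of bounded degree if the alphabets and the messages have bounded size.

\subsection{Executions}

A \emph{configuration} $x.q$ consists of a vector $x \in \Lambda_+$ of unread letters and a state $q \in Q$. After executing $j \in \Lambda_+$ the vector of unread letters is
	\[ x(j) = x + M(j,q) - j. \]
Call $n \in \Lambda_+$ \emph{legal} for $x.q$ if it is the pointwise limit of a sequence $\zero = j^0 \leq j^1 \leq \cdots$ in $\Lambda_+$ with $j^{i+1} \leq x + M(j^i,q)$. In words, each round reads only letters that have already arrived. In this case $x(n) \geq \zero$, and we write $x.q \to x(n).t_n q$. For finite $A$, the legal vectors are the letter counts of the legal executions of \cite{BL1}.

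The next two lemmas adapt the least action principle \cite{BL1} and the exchange and removal lemmas \cite{BLS91,CL22} to bounded executions.

\begin{lemma}
\label{l.least}
Fix a configuration $x.q$ and a vector $n \in \Lambda_+$.
\begin{enumerate}
\item[(i)] There is a legal $j \leq n$ such that $x(j)_a = 0$ whenever $j_a < n_a$.
\item[(ii)] $n$ is legal if and only if, for every $j \in \Lambda_+$ with $j \not\geq n$, some letter $a$ satisfies $j_a < n_a$ and $x(j)_a \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $j^0 = \zero$, $j^{i+1} = n \wedge (x+M(j^i,q))$ increases to a legal vector $j$ with $j = n \wedge (x+M(j,q))$. This proves (i). If the condition in (ii) holds, then this $j$ equals $n$.

Conversely, let $(j^i)$ witness that $n$ is legal, and suppose that $x(j)_a \leq 0$ whenever $j_a < n_a$. If $j^i \leq j$, then $j^{i+1} \leq n \wedge (x+M(j,q)) \leq j$. By induction $n \leq j$.
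\end{proof}

\begin{lemma}
\label{l.exchange}
Let $n$ be legal for $x.q$.
\begin{enumerate}
\item[(i)] If $m$ is legal for $x.q$, then so is $m \vee n$.
\item[(ii)] If $\zero \leq m \leq n$ and $x(m) \geq \zero$, then $n-m$ is legal for $x(m).t_m q$.
\item[(iii)] If $m$ is legal for $x(n).t_n q$, then $n+m$ is legal for $x.q$.
\item[(iv)] $n$ is legal for $(x+y).q$ for every $y \in \Lambda_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{l.least}(ii). Part (iv) is immediate. For (i), if $j \not\geq m \vee n$ then $j \not\geq m$ or $j \not\geq n$. For (ii), executing $j$ from $x(m).t_m q$ leaves the letters $x(m+j)$ by \eqref{e.cocycle}, and $j \not\geq n-m$ means $m+j \not\geq n$. For (iii), if $j \not\geq n+m$, then either $j \not\geq n$, or else $j = n+j'$ with $j' \in \Lambda_+$ and $j' \not\geq m$.
\end{proof}

\subsection{The global action}

By Lemma~\ref{l.exchange}(i)--(iii), having a common successor under $\to$ is an equivalence relation on configurations. Its equivalence classes $[x.q]$ are called \emph{components}. From now on $X$ is the set of components. By Lemma~\ref{l.exchange}(iv), the rule
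	\[ y\,[x.q] = [(x+y).q] \]
defines an action of $\Lambda_+$ on $X$, the \emph{global action}. It is irreducible. Indeed, if $t_m q = t_{m'} q'$, then adding and executing $m$ and $m'$ brings $x.q$ and $x'.q'$ to a common state, after which we can add letters to make the configurations equal.

We say that $x.q$ \emph{halts} if $x.q \to \zero.q'$ for some $q'$. Only $\zero$ is legal for $\zero.q'$, so a component contains at most one configuration of this form. Thus if $\Net$ halts on all inputs, we can identify $X$ with $Q$, and we recover the global action of \cite{BL3}.

\subsection{Total kernel and production map}
\label{s.KP}

In \cite{BL2} these objects are defined by means of a minimal idempotent, which an infinite processor need not have. We define the \emph{total kernel} $K$ to be the kernel, in the sense of \S\ref{s.monoid}, of the action $t$ on $Q$. We define the \emph{production map} by
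	\begin{equation} \label{e.P} P(m-n) = M(m,q) - M(n,q) \qquad \text{whenever } t_m q = t_n q. \end{equation}

\begin{lemma}
Equation \eqref{e.P} defines a homomorphism $P : K \to \Lambda$.
\end{lemma}

\begin{proof}
Suppose $t_m q = t_n q$, and let $l \in \Lambda_+$. Using \eqref{e.cocycle} in both orders gives
	\[ M(m,q) - M(n,q) = M(m+l,q) - M(n+l,q) = M(m,t_l q) - M(n,t_l q). \]
So the right side of \eqref{e.P} is unchanged if we replace $(m,n)$ by $(m+l,n+l)$, or $q$ by $t_l q$. By irreducibility, these moves take any two triples $(m,n,q)$ with the same difference $m-n$ to a common triple. Hence $P$ is well defined.

Two elements $m-n$ and $m'-n'$ of $K$ can be represented at the same state $q$. Their images are $M(m+m',q) - M(n+m',q)$ and $M(n+m',q) - M(n+n',q)$, which add up to the image of their sum.
\end{proof}

\section{Critical group}

\subsection{Generators and relations}

For finite networks the following is due to Bond and Levine \cite[Theorem 3.11]{BL3} in the halting case, and in essence to Chan and Levine \cite[Theorem 1.1]{CL22} in general.

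\begin{theorem}
\label{t.kernel}
The kernel of the global action is $H = (I-P)K$.
\end{theorem}

\begin{proof}
Suppose $x[z.q] = y[z.q]$. Then there are legal vectors $m$ and $n$ leading from $(x+z).q$ and $(y+z).q$ to the same configuration. So $t_m q = t_n q$ and $x + M(m,q) - m = y + M(n,q) - n$. Hence $x-y = (I-P)(m-n)$.

Conversely, suppose $t_m q = t_n q$. Put $x = m + M(n,q)$ and $y = n + M(m,q)$, so that $x-y = (I-P)(m-n)$. The vector $m$ is legal for $x.q$, and $n$ is legal for $y.q$. Both lead to $(M(m,q)+M(n,q)).t_m q$. Hence $x[\zero.q] = y[\zero.q]$.
\end{proof}

\begin{definition}
The \emph{critical group} of $\Net$ is $\Crit \Net = \Lambda/(I-P)K$. We write $\Rec \Net$ for the set of recurrent points of the global action.
\end{definition}

\subsection{Action on recurrent components}

A \emph{mean} is a linear functional $s$ on $\ell^\infty$ with $s(\one) = 1$ and $s(f) \geq 0$ for all $f \geq \zero$. For finite $A$ this is just a probability vector.

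\begin{definition}
A \emph{conserved quantity} of $\Net$ is a mean that vanishes on $(I-P)K$.
\end{definition}

Such an $s$ is defined on $\Crit \Net$, and $s(\kappa[x.q]) = s(x) + s(\kappa[\zero.q])$ is unchanged by legal executions. Conversely, if $s$ is a mean and some function of the form $s(x)+g(q)$ is unchanged by legal executions, then $s$ is a conserved quantity by Theorem~\ref{t.kernel}.

\begin{lemma}
\label{l.HB}
Let $W$ be a subspace of $\ell^\infty$, and let $f \in \ell^\infty$. If $s(f) > 0$ for every mean $s$ vanishing on $W$, then $\inf (f+h) > 0$ for some $h \in W$.
\end{lemma}

\begin{proof}
Otherwise $f+W$ misses the open convex cone $\{g : \inf g > 0\}$. By the Hahn--Banach theorem, some nonzero continuous functional $s$ is nonnegative on this cone and nonpositive on $f+W$. Then $s$ is a positive multiple of a mean, $s$ vanishes on $W$, and $s(f) \leq 0$.
\end{proof}

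\begin{theorem}
\label{t.main}
\moniker{Free And Transitive Action}
The following are equivalent for an irreducible abelian network $\Net$.
\begin{enumerate}
\item $\Rec \Net$ is nonempty.
\item $\Net$ has no conserved quantity.
\item $(I-P)K$ contains a vector $\beta \geq \one$.
\end{enumerate}
When these hold, the global action induces a free and transitive action
	\[ \Crit \Net \times \Rec \Net \to \Rec \Net. \]
Moreover, $\Rec \Net = \{\xi \in X : \beta\xi = \xi\}$ for every $\beta$ as in \textup{(3)}, and this set is the only core.
\end{theorem}

\begin{proof}
If $\xi$ is recurrent, then $\xi = (x+\one)\xi$ for some $x \in \Lambda_+$. So (1) implies (3) by Theorem~\ref{t.kernel}. Every mean has $s(\beta) \geq 1$, so (3) implies (2).

Assume (2). Lemma~\ref{l.HB} applies vacuously with $f = \zero$ and $W$ the real span of $H$. It gives a finite real linear combination of elements of $H$ with positive infimum. Perturbing the coefficients to be rational and clearing denominators yields (3).

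Assume (3), and let $R = \{\xi : \beta\xi = \xi\}$. This set is closed under the action, and it is nonempty by Lemma~\ref{l.monoid}(ii). Given $z \in \Lambda_+$, choose $N$ with $N\beta \geq z$. Then $N\beta - z$ inverts $z$ on $R$. So $R$ is a core, and the action on $R$ extends to the group $\Lambda$, each element of which acts like an element of $\Lambda_+$. This group action is transitive by irreducibility. Since $\kappa$ is injective on $R$, Lemma~\ref{l.monoid}(iii) shows that every stabilizer equals $H$.

By irreducibility, every component can access some point of $R$, and hence every point of $R$. So $R \subset \Rec \Net$, which proves (1). A recurrent component is accessible from $R$, so $R = \Rec \Net$. Finally, let $R'$ be any core. Since $\kappa(\beta\xi) = \kappa(\xi)$, we have $R' \subset R$. Since $R'$ is nonempty and closed under the action, $R' = R$.
\end{proof}

\begin{example}
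Take two processors with one state and one letter each. Suppose that reading a letter produces two letters of the same kind and one of the other kind. Then $(I-P)K = \Z(1,1)$, so $\Crit \Net \simeq \Z$. The recurrent components are those of the nonzero vectors $x$, and they are indexed by $x_1-x_2$. The torsion subgroup is trivial here.

For a general finite network, a conserved quantity is a nonnegative left eigenvector of the matrix $P$ with eigenvalue $1$. Consider the digraph on $A$ with an edge $a \to b$ when $P_{ba} > 0$. By the Frobenius--Victory theorem \cite{Sch86}, condition (2) says that every strong component of spectral radius $1$ can be reached from one of spectral radius greater than $1$.
\end{example}

\begin{example}
In the oil and water model \cite{BL1}, each $v$ in a finite set $V$ has $o_v \geq 1$ outgoing oil edges and $w_v \geq 1$ outgoing water edges. When $v$ holds at least $o_v$ oil chips and $w_v$ water chips, it sends one chip of the matching kind along each edge. Add a sink that absorbs chips and can be reached from every vertex along oil edges, so that the network halts. Let the state of $v$ be the pair of chip counts it currently holds. This identifies $Q_v$ with the infinite group $\Z^2/\Z(o_v,w_v)$. If $L_o$ and $L_w$ are the two reduced Laplacians, then
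	\[ (I-P)K = \{(L_o y, L_w y) : y \in \Z^V\}. \]
So recurrent states exist if and only if some $y$ has both $L_o y \geq \one$ and $L_w y \geq \one$. This holds if $L_o = L_w = L$, in which case $\Z^V \oplus (\Z^V/L\Z^V)$ acts freely and transitively on the recurrent states.
\end{example}

\subsection{Levels}
\label{s.levels}

Let $\Crit_0 \Net$ be the subgroup of $\Crit \Net$ on which all conserved quantities vanish. A \emph{level} is a coset $\ell$ of $\Crit_0 \Net$. A statement holds \emph{at all high levels} if there is a constant $C$ such that it holds whenever $s(\ell) \geq C$ for every conserved quantity $s$. If there is no conserved quantity, then there is just one level, and it is high.

For a core $R$, let $R_\ell = \{\xi \in R : \kappa(\xi) \in \ell\}$. If $\kappa(R)$ contains $\ell$, then $\kappa$ is a bijection from $R_\ell$ to $\ell$, and so $\Crit_0 \Net$ acts freely and transitively on $R_\ell$. This is the action meant below. It has a direct description: the class of $x-y$ sends $\xi$ to the unique $\eta \in R$ with $x\xi = y\eta$.

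Call $H$ \emph{cobounded} if every point of its real span lies within a fixed distance of $H$ in the supremum norm.

\begin{lemma}
\label{l.levels}
Suppose $H$ is cobounded and $R$ is a core. Then $\Crit_0 \Net$ acts freely and transitively on $R_\ell$ at all high levels. If $R'$ is another core, then $R_\ell = R'_\ell$ at all high levels.
\end{lemma}

\begin{proof}
Let $C_0$ be the distance in the definition, and let $c_0 \in \Lambda$ represent the class of some $\xi \in R$. Suppose $c \in \Lambda$ has $s(c) > \|c_0\|_\infty + C_0$ for every conserved quantity $s$. By Lemma~\ref{l.HB} we have $c - c_0 + h \geq C_0 \one$ for some $h$ in the real span of $H$. So $x = c - c_0 + h' \geq \zero$ for some $h' \in H$. Then $x\xi \in R$ has class $c+H$, which proves the first claim. By irreducibility $R \cap R'$ is nonempty, so it is a core. At high levels it contains a component of every class, which proves the second claim.
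\end{proof}

\begin{theorem}
\label{t.finitealphabet}
\moniker{Finite Graphs}
Suppose $A$ is finite. Then $\Net$ has a core $R$, any two cores agree at all high levels, and $\Crit_0 \Net$ acts freely and transitively on $R_\ell$ at all high levels.
\end{theorem}

\begin{proof}
Every subgroup of $\Z^A$ is cobounded, so we need only find a core. The monoid $\{(x,y) \in \N^A \times \N^A : x-y \in H\}$ is generated by its minimal nonzero elements $(x_i,y_i)$, which are finite in number by Dickson's lemma. Applying Lemma~\ref{l.monoid}(ii) once for each $i$, we obtain a component $\xi$ with $x_i \xi = y_i \xi$ for all $i$. Then $x\xi = y\xi$ whenever $x-y \in H$. So $\kappa$ is injective on $\Lambda_+ \xi$.
\end{proof}

\begin{example}
An infinite network need not have a core, even if it halts and each processor is finite. Take $V = \N$ with no edges. Let processor $v$ have one letter, states $\{0,\ldots,v\}$, and transition $q \mapsto \min(q+1,v)$. Let $Q$ be the set of bounded states. Given $q \in Q$, choose $v > q_v$. The states $q$ and $q+1_v$ are distinct and accessible from $q$, and the input $v1_v$ merges them. So no core contains $q$.
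\end{example}

\section{Large inputs}
\label{s.large}

In this section $\Net$ has \emph{bounded processors}, meaning that $\sup_v \#Q_v < \infty$. The graph may be infinite. We construct a core and determine how large an input or a level must be in order to reach it.

\subsection{Coordinates}

Let $e = (\sup_v \#Q_v)!$. The $e$-th power of any self-map of $Q_v$ is idempotent. Hence for $n \in \Lambda_+$ the map $t_{en}$ is the identity on the set $Q^\circ = t_{e\one}Q$ of \emph{locally recurrent} states. So $t$ extends to an action of the group $\Lambda$ on $Q^\circ$. This action is transitive by irreducibility, and its kernel is $K$. In particular, our $K$ and $P$ agree with those of \cite{BL2} when $\Net$ is finite.

Let $r_a$ be the least positive integer with $r_a 1_a \in K$; it divides $e$. Write $r = (r_a)_{a \in A}$, and let $D$ be the diagonal matrix with these entries. Then $D\Lambda \subset K$. Put $P_{ba} = P(r_a 1_a)_b/r_a \geq 0$. Adding up the messages sent by the individual processors shows that this matrix represents the production map on $D\Lambda$, and hence on $K$. Its row sums are bounded, since $Pr$ is. So we can regard $P$ as a bounded positive operator on $\ell^\infty$.

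For $f \in \ell^\infty$, write $\dn{f}$ and $\up{f}$ for the elements of $D\Lambda$ obtained by rounding each $f_a$ down or up to a multiple of $r_a$. Rounding shows that $H$ is cobounded. For $n \in \Lambda_+$ and $q \in Q^\circ$ we have
	\begin{equation} \label{e.round} n-(r-\one) \leq \dn{n} \leq \up{n} \leq n+(r-\one), \qquad P\dn{n} \leq M(n,q) \leq P\up{n}. \end{equation}

Fix any $q_0 \in Q^\circ$, and take $[\zero.q_0]$ as the base point for $\kappa$. For $u \in \Lambda$ put $q_u = t_u q_0$ and $F(u) = M(u+k,q_0) - Pk$, where $k \in K \cap \Lambda_+$ satisfies $u+k \geq \zero$. By \eqref{e.cocycle} this does not depend on $k$. Moreover $F(\zero) = \zero$, and
	\[ F(u+n) = F(u) + M(n,q_u), \qquad F(u+k) = F(u) + Pk \]
for all $n \in \Lambda_+$ and $k \in K$. For $u \geq \zero$ we have $(x+u).q_0 \to (x+F(u)).q_u$. It follows that for every $u \in \Lambda$ the class of $x.q_u$ is represented by $x+u-F(u)$.

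Now fix $c \in \Lambda$ and set
	\[ x^u = c + F(u) - u. \]
The configurations of class $c+H$ with locally recurrent state are exactly the pairs $x^u.q_u$ with $x^u \geq \zero$. We refer to such a configuration simply as $u$. Executing $n$ takes $u$ to $u+n$, and we write $u \to w$ if $w-u$ is legal for $u$. Since $F$ is nondecreasing,
	\begin{equation} \label{e.mono} u \leq w \text{ and } u_a = w_a \quad \Longrightarrow \quad x^u_a \leq x^w_a. \end{equation}

\subsection{Persistent components}

\begin{definition}
\label{d.persistent}
Let $x.q$ be a configuration with $q \in Q^\circ$. A nonzero $n \in \Lambda_+$ is \emph{forbidden} for $x.q$ if
	\[ M(n,t_{-n}q)_a \geq x_a + n_a \qquad \text{for all } a \in \supp n. \]
A vector $n \in \Lambda_+$ is \emph{sustainable} if $n \leq \psi$ for some $\psi \in \ell^\infty$ with $P\psi \geq \psi$. We call $x.q$ \emph{persistent} if
\begin{enumerate}
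\item[(a)] every vector forbidden for $x.q$ is sustainable, and
\item[(b)] every sustainable vector is bounded above by a vector legal for $x.q$.
\end{enumerate}
A component is \emph{persistent} if it contains a persistent configuration.
\end{definition}

In coordinates, $n$ is forbidden for $u$ when $x^{u-n} \leq 0$ on $\supp n$. That is, after undoing $n$ the network cannot begin to redo it. For sandpiles this notion goes back to Dhar \cite{Dha90} and Speer \cite{Spe93}; see also \cite{AB10,HKT17}. Applying \eqref{e.mono} to $u \wedge w \leq w$ gives the following way to produce forbidden vectors:
	\begin{equation} \label{e.makeforbidden} \begin{gathered} \text{if $x^w_a \leq 0$ whenever $w_a < u_a$,} \\ \text{then $(u-w)^+$ is zero or forbidden for $u$.} \end{gathered} \end{equation}

\begin{lemma}
\label{l.unique}
Two persistent configurations of the same class lie in the same component.
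\end{lemma}

\begin{proof}
Call them $u$ and $u'$. By Lemma~\ref{l.least}(i) applied to $(u'-u)^+$, there is a $w$ with $u \to w$ such that $x^w_a = 0$ whenever $w_a < u'_a$. By \eqref{e.makeforbidden}, the vector $n = (u'-w)^+$ is zero or forbidden for $u'$. By (a) for $u'$ it is sustainable, and then so is $Nn$, where $N = \|u'-u\|_\infty$. By (b) for $u$, we have $u \to w'$ for some $w' \geq u+Nn$.

Now $w' \geq u'$ on $\supp n$, and $w \geq u'$ elsewhere. By Lemma~\ref{l.exchange}(i),
	\[ u \to w \vee w' \geq u \vee u'. \]
By \eqref{e.mono} we have $x^{u \vee u'} \geq \zero$, so Lemma~\ref{l.exchange}(ii) gives $u \vee u' \to w \vee w'$. Hence $u$ lies in the component of $u \vee u'$. By symmetry, so does $u'$.
\end{proof}

The next lemma gives a linear condition for persistence. The real vector $\sigma$ will absorb the error made in rounding a real solution of a linear inequality.

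\begin{lemma}
\label{l.ample}
Let $x \in \Lambda$. Suppose there are $\sigma \in \ell^\infty$ and $\eps > 0$ such that
	\begin{equation} \label{e.ample} \zero \leq \sigma \leq r - \eps\one, \qquad x + \sigma - P\sigma \geq r - \one + \eps\one. \end{equation}
Then $x \geq \zero$, and $x.q$ is persistent for every $q \in Q^\circ$.
\end{lemma}

\begin{proof}
The hypothesis gives $x_a > -1$ for all $a$, so $x \geq \zero$.

To check (a), let $n$ be forbidden. By \eqref{e.round} and \eqref{e.ample}, on $\supp n$ we have
	\[ P\up{n} \geq x + n \geq \up{n} - \sigma + P\sigma. \]
Let $\psi = (\up{n}-\sigma)^+$. Off $\supp n$ we have $\psi = 0$. On $\supp n$ we have $\psi = \up{n}-\sigma \geq \eps$ and $P\psi \geq P(\up{n}-\sigma) \geq \psi$. So $P\psi \geq \psi$ everywhere, and a multiple of $\psi$ dominates $n$.

To check (b), let $n$ be sustainable. After scaling, we can choose $\psi$ with $P\psi \geq \psi \geq (e+1)n$. Let $j \leq \up{\psi}$ be the legal vector given by Lemma~\ref{l.least}(i), and put $\phi = \dn{j} + \sigma$. If $j_a = \up{\psi}_a$, then $\phi_a \geq \psi_a$. Otherwise $x(j)_a = 0$, so
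	\[ \dn{j}_a + r_a - 1 \geq j_a = x_a + M(j,q)_a \geq x_a + (P\dn{j})_a, \]
and then \eqref{e.ample} gives $\phi_a \geq (P\phi)_a + \eps$. Let $\theta$ be the largest number in $[0,1]$ with $\phi \geq \theta\psi$. Since $P\phi \geq \theta\psi$, the two cases show that
	\[ \phi_a \geq \min(\psi_a,\, \theta\psi_a + \eps) \qquad \text{for all } a \in A. \]
Since $\psi$ is bounded, this forces $\theta = 1$. So on $\supp n$ we have $j \geq \psi - \sigma \geq (e+1)n - e \geq n$.
\end{proof}

\begin{theorem}
\label{t.threshold}
\moniker{Bounded Processors}
Let $\Net$ be an irreducible abelian network with bounded processors.
\begin{enumerate}
\item Every $x.q$ with $x \geq r$ and $q \in Q^\circ$ is persistent.
\item The persistent components form a core, which agrees with any other core at all high levels.
\item $\Crit_0 \Net$ acts freely and transitively on the persistent components of level $\ell$ whenever
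	\[ s(\ell) > s(r-\one) \qquad \text{for every conserved quantity } s. \]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $\sigma = \zero$ and $\eps = 1$ in Lemma~\ref{l.ample}. Adding letters to a configuration creates no forbidden vectors and destroys no legal ones, so it preserves persistence. Hence (2) follows from (1) and Lemmas~\ref{l.unique} and~\ref{l.levels}.

For (3), let $c \in \Lambda$ represent a class in $\ell$. We must find a persistent configuration of that class. Apply Lemma~\ref{l.HB} with $f = c-(r-\one)$ and $W = (I-P)\ell^\infty$. It gives $\tau \in \ell^\infty$ and $\delta > 0$ with
	\[ c - (I-P)\tau \geq r - \one + \delta\one. \]
Let $u = \up{\tau}$. Since $u \in K$, we have $x^u = c-(I-P)u$. So the left side equals $x^u + (I-P)(u-\tau)$, where $\zero \leq u-\tau \leq r$. For small $\eps > 0$, the vectors $x^u$ and $\sigma = (1-\eps)(u-\tau)$ therefore satisfy \eqref{e.ample}. So $x^u.q_u$ is persistent.
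\end{proof}

\subsection{Two special cases}

We now identify the persistent components in the two settings studied earlier. The first result extends the theorem of Bond and Levine to infinite graphs, and adds a combinatorial description of the recurrent states.

\begin{corollary}
\label{c.halting}
Suppose $\Net$ has bounded processors and halts on all inputs. Then $\Net$ has recurrent states, and $\Crit \Net$ acts freely and transitively on them. A state $q$ is recurrent if and only if $q \in Q^\circ$ and no vector is forbidden for $\zero.q$.
\end{corollary}

\begin{proof}
Since $r.q_0$ halts, some $j \in \Lambda_+$ satisfies $j = r + M(j,q_0)$. By \eqref{e.round}, the vector $k = \dn{j}$ has $(I-P)k \geq \one$. So Theorem~\ref{t.main} applies. Since the core is unique, the recurrent components are the persistent ones.

Suppose $P\psi \geq \psi \geq \zero$. Since $k \geq \one$, there is a least $\theta \geq 0$ with $\psi \leq \theta k$. Then $\psi \leq \theta Pk \leq \theta(k-\one)$, and since $k$ is bounded this forces $\theta = 0$. So only $\zero$ is sustainable, and persistence means having no forbidden vector.

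It remains to check that this property passes from $u$ to $u'$ when $u \to u'$. Suppose $n$ is forbidden for $u'$, and let $w = u'-n$. By Lemma~\ref{l.least}(ii) we cannot have $w \geq u$. So $(u-w)^+$ is forbidden for $u$, by \eqref{e.makeforbidden}.
\end{proof}

Call a finite network \emph{strongly connected} if the matrix $P$ is irreducible, and write $\lambda$ for the spectral radius of $P$.

\begin{lemma}
\label{l.nonhalting}
Let $\Net$ be finite and strongly connected with $\lambda \geq 1$, and let $q \in Q^\circ$. Then $x.q$ is persistent if and only if it does not halt.
\end{lemma}

\begin{proof}
The Perron eigenvector shows that every vector is sustainable. So by Lemma~\ref{l.exchange}(i), persistence means that the legal vectors are unbounded in every coordinate. If $x.q$ halts, they are bounded by Lemma~\ref{l.least}(ii). If it does not halt, they are unbounded in some coordinate $a$. Whenever $j$ is legal, so is $x + M(j,q) \geq P\dn{j}$. Hence the legal vectors are unbounded in each coordinate $b$ with $P_{ba} > 0$, and so in every coordinate.
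\end{proof}

For $\lambda = 1$ we thus recover the action of \cite[Theorem 1.2]{CL22}.

\begin{remark}
Both bounds in Theorem~\ref{t.threshold} are optimal. Take the sandpile network without sink on any finite strongly connected graph, with $q_0 = \zero$. Here $r$ is the vector of outdegrees, and $(r-\one).q_0$ halts without a toppling. So for $c = r-\one$ there is a $w$ with $x^w = \zero$. Some $k \in K$ has $Pk = k \geq \one$, and then $x^{w+Nk} = \zero$ for all $N$. By Lemma~\ref{l.least}(ii), every configuration of this class halts, so none is persistent. Thus $r$ cannot be replaced by $r-\one$ in (1), and at the level of $r-\one$ the action in (3) does not exist.
\end{remark}

\section{Burning test}
\label{s.burning}

In this section $\Net$ is finite and strongly connected. Recurrent states are defined in \cite{BL3} for $\lambda < 1$, and recurrent configurations are defined in \cite{CL22} for $\lambda = 1$. Question 8.1 of \cite{CL22} asks for a definition for all $\lambda$ that specializes to these two, along with a burning test that specializes to the two known tests.

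\begin{definition}
\label{d.recconfig}
A configuration $x.q$ is \emph{recurrent} if there is a legal execution $y.q \to y'.q$ that reads every letter at least once, where one of $y,y'$ equals $x$ and the other is at least $x$.
\end{definition}

\begin{theorem}
\label{t.burning}
\moniker{Burning Test}
There is a $k \in K$ with $k \geq \one$ such that a configuration $x.q$ is recurrent if and only if
	\begin{equation} \label{e.test} q \in Q^\circ \quad \text{and} \quad k \text{ is legal for } \big(x + (k-Pk)^+\big).q. \end{equation}
\begin{enumerate}
\item If $\lambda \leq 1$, then any $k \in K$ with $k \geq \one$ and $Pk \leq k$ will do. Moreover, $x.q$ is recurrent if and only if $q \in Q^\circ$ and no vector $n$ is forbidden for $x.q$. It is enough to check vectors $n \leq k$.
\item If $\lambda > 1$, then $x.q$ is recurrent if and only if $q \in Q^\circ$ and $x.q$ does not halt.
\end{enumerate}
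\end{theorem}

\begin{proof}
Let $k' \geq \one$ be an execution as in Definition~\ref{d.recconfig}. Then $q = t_{ek'}q \in Q^\circ$, and $k' \in K$, and $y-y' = k'-Pk'$. Pairing this equation with a positive left eigenvector of $P$ shows that $y \geq y' = x$ if $\lambda \leq 1$, and that $y' \geq y = x$ if $\lambda > 1$. In the other direction, \eqref{e.test} implies recurrence whenever $Pk \leq k$ or $Pk \geq k$, since executing $k$ leads to $(x+(Pk-k)^+).q$.

(1) A suitable $k$ exists: take a multiple of $(I-P)^{-1}\one$ if $\lambda < 1$, and of a rational Perron eigenvector if $\lambda = 1$. Write $x.q = x^u.q_u$, so that $x^{u-k} = x+k-Pk$. By Lemma~\ref{l.least}(ii) and \eqref{e.makeforbidden}, we have $u-k \to u$ if and only if no $n \leq k$ is forbidden for $u$.

It remains to show that a recurrent configuration has no forbidden vector at all. By Lemma~\ref{l.exchange}(iii) and (iv), the vector $Nk'$ is legal for $(x+N(k'-Pk')).q$ for every $N \geq 1$. By the previous paragraph with $Nk'$ in place of $k$, no $n \leq Nk'$ is forbidden.

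(2) A recurrent configuration does not halt, because $k'$ can be repeated indefinitely. It remains to find a $k$ with $Pk \geq k$ that is legal for every nonhalting $x.q$ with $q \in Q^\circ$.

Approximating the Perron eigenvector, choose $g \in K$ and $\delta > 0$ with $g \geq \one$ and $Pg \geq (1+\delta)g$. Let $C = \|Pr\|_\infty$, and let $p$ be the least positive entry of $P$. Put $C_0 = C/\delta$ and $C_{i+1} = (C_i+C)/p$. Take $k = Ng$, where $N$ is an integer greater than $C_i$ for all $i < \#A$.

Suppose $k$ is not legal for $x.q$, and let $j \leq k$ be given by Lemma~\ref{l.least}(i). Call a letter $a$ \emph{short} if $j_a < k_a$. For such $a$ we have $x(j)_a = 0$, so by \eqref{e.round},
	\begin{equation} \label{e.short} j_a \geq (Pj)_a - C. \end{equation}
A letter $a$ minimizing $j_a/g_a$ is short and has $(Pj)_a \geq (1+\delta)j_a$. So $j_a \leq C_0$. If $a$ is any short letter with $j_a \leq C_i$, and $P_{ab} > 0$, then \eqref{e.short} gives $j_b \leq C_{i+1}$. So $b$ is short too, provided $i+1 < \#A$. By strong connectivity every letter is short. Hence $x(j) = \zero$, and $x.q$ halts.
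\end{proof}

For $\lambda < 1$, part (1) and Corollary~\ref{c.halting} show that $\zero.q$ is a recurrent configuration if and only if $q$ is a recurrent state. In this case \eqref{e.test} is the test of \cite[Theorem 5.5]{BL3}.

For $\lambda = 1$, Definition~\ref{d.recconfig} says that $x.q$ returns to itself under a nonempty legal execution, since such an execution is a Perron eigenvector. By Lemma~\ref{l.exchange}(ii), every legal execution from $x.q$ can then be continued back to $x.q$. So we recover the notion and the test of \cite[Definition 5.2 and Theorem 5.6]{CL22}. Note that in this case the components containing recurrent configurations are persistent, while $\Rec \Net$ is empty.

\section{Number of recurrent configurations}
\label{s.size}

In this section $\Net$ is finite and strongly connected, with $\lambda = 1$ and $d = \#A$. There is just one conserved quantity. Rescale it to a vector $s$ of positive integers with greatest common divisor $1$, so that the levels are the integers $m = s(c)$. Since $I-P$ has rank $d-1$, the group $\Crit_0 \Net$ is finite.

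Let $\rho(c)$ be the number of recurrent configurations of class $c$. These lie in a single component, by Lemmas~\ref{l.unique} and~\ref{l.nonhalting}. The action of $\Crit_0 \Net$ on components can be lifted to recurrent configurations only if $\rho$ is constant on the level in question. Following \cite[Chapter 8]{CL22}, we ask how far it is from constant. Let
	\[ \Delta(m) = \max \{ |\rho(c) - \rho(c')| \,:\, s(c) = s(c') = m \}. \]

\subsection{Equidistribution}

\begin{theorem}
\label{t.equi}
As $m = s(c) \to \infty$ we have $\rho(c) \asymp m^{d-1}$ and
	\[ \Delta(m) = O(m^{d-2}). \]
If $P$ has zero diagonal, in particular if the graph has no loops, then
	\[ \Delta(m) = O(m^{d-3}). \]
The first bound is attained for every $d \geq 2$, and the second for every $d \geq 4$.
\end{theorem}

\begin{proof}
Fix $k \in K$ with $Pk = k \geq \one$. If $q \in Q^\circ$ and $x.q$ is not recurrent, then by Theorem~\ref{t.burning} some $n \leq k$ is forbidden for it. So $x_a \leq (Pk)_a$ for all $a \in \supp n$. If $P$ has zero diagonal, then $\supp n$ has at least two elements, by \eqref{e.round}. Hence the number of such configurations of level $m$ is $O(m^{d-2})$ in general, and $O(m^{d-3})$ for zero diagonal. We may therefore replace $\rho(c)$ by the number $\tilde\rho(c)$ of all configurations of class $c$ with state in $Q^\circ$.

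Extend each character of $\Crit_0 \Net$ to a unitary character $\chi$ of $\Crit \Net$, extending the trivial one trivially. Then
	\[ f_\chi(z) := \sum_c \tilde\rho(c) \chi(c) z^{s(c)} = \frac{S_\chi(z)}{\prod_{a \in A} (1-\chi(1_a) z^{s_a})}, \]
where $S_\chi$ is the Laurent polynomial
	\[ S_\chi(z) = \sum_{u \in \Lambda/K} \chi(u-F(u))\, z^{s(u-F(u))}. \]
By Fourier inversion, if $s(c) = m$ then $\tilde\rho(c)$ is the average over $\chi$ of $\overline{\chi(c)}$ times the coefficient of $z^m$ in $f_\chi$. The trivial character contributes the same amount to each class of level $m$. This amount has order $m^{d-1}$, because $z = 1$ is the only pole of order $d$.

Let $\chi$ be nontrivial and let $|z_0| = 1$. Then $\omega(c) = \chi(c) z_0^{s(c)}$ is a nontrivial character of $\Crit \Net$, so $\zeta := \omega(1_b) \neq 1$ for some letter $b$. Thus $f_\chi$ has a pole of order at most $d-1$ at $z_0$, which gives the first bound. The order can equal $d-1$ only if $b$ is the only such letter. In that case
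	\[ S_\chi(z_0) = \sum_{u \in \Lambda/K} \zeta^{u_b - F(u)_b}. \]
If $P_{bb} = 0$, then $F(u+1_b)_b = F(u)_b$ by \eqref{e.round}. So the substitution $u \mapsto u+1_b$ multiplies this sum by $\zeta$, and the sum is zero. Hence for zero diagonal every pole has order at most $d-2$, which gives the second bound.

To see that the bounds are attained, let $i \in \{1,2\}$. Form a graph from two directed cycles that share one vertex $b$: a short cycle of length $i$, and a long cycle $b \to a_1 \to \cdots \to a_{d-i} \to b$. Double the edges $b \to a_1$ and $a_{d-i} \to b$. For $i = 2$ this graph has no loops. Take its sandpile network without sink, with $q_0 = \zero$. The class of $x.q$ is represented by the chip count $x+q$, and $s = \one$. Topplings preserve the parity of the number of chips on the short cycle. This parity defines a character $\chi$ that is nontrivial on $\Crit_0 \Net$.

If the short cycle has no chips, then its indicator is forbidden. Conversely, let $n \leq k$ be forbidden. Each vertex of $\supp n$ has an in-neighbor in $\supp n$, so $b \in \supp n$. There are two cases.
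\begin{itemize}
\item If $a_{d-i} \in \supp n$, then $\supp n$ contains the long cycle, so $x$ is bounded there. At a high level this accounts for no configurations if $i = 1$, and for $O(1)$ configurations if $i = 2$.
\item Otherwise, let $y$ be the number of topplings of $b$ when $n$ is executed from $t_{-n}q$, and let $x'$ be the sum of $x$ over the short cycle. Adding the inequalities of Definition~\ref{d.persistent} around the short cycle gives $y \geq n_b + x'$. Since $y \geq 1$, we also have $n_b \geq y + q_b$. So the short cycle has no chips.
\end{itemize}
Up to the error in the first case, $\sum_{s(c)=m} \chi(c)\rho(c)$ is therefore the coefficient of $z^m$ in
	\[ \left( \frac{1-z+z^2}{(1+z)^i} - 1 \right) \frac{1+z}{(1-z)^{d-i}}. \]
This function has a pole of order $d-i$ at $z = 1$. Its only other pole is a simple one at $z = -1$ when $i = 2$. So for $d \geq 2i$ the sum has order $m^{d-i-1}$. Since $\chi$ sums to zero over each level, the sum is at most $\Delta(m) \cdot \#\Crit_0 \Net$ in absolute value.
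\end{proof}

\subsection{Rotors on a cycle}

For particular networks $\Delta(m)$ can be much smaller. Take the rotor network without sink on the bidirected cycle $\Z/d\Z$, where $d \geq 3$. Each vertex $v$ sends chips alternately to $v+1$ and $v-1$, and its rotor points to the neighbor it served last. Here $\Crit \Net \simeq \Z \times \Z/d\Z$. The class of a configuration is given by the number $m$ of chips together with the weight
	\[ i = \sum_v v\,x_v - \#\{v : \text{the rotor at } v \text{ points to } v+1\} \pmod d. \]
The following formula determines all the numbers $\rho(m,i)$ by Fourier inversion. Let $T_n$ be the Chebyshev polynomial defined by $T_n(\cos\theta) = \cos n\theta$. Put $\gamma_p = 1$ for odd $p$, put $\gamma_p = 0$ for $p \equiv 2 \pmod 4$, and put $\gamma_p = 2$ for $p \equiv 0 \pmod 4$.

\begin{theorem}
\label{t.cycle}
If $p$ divides $d$ and $\zeta$ is a primitive $p$-th root of unity, then
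	\[ \sum_{m,i} \rho(m,i)\, \zeta^i z^m = 2\,T_{d/p}\!\left( 1 + \frac{\gamma_p z^p}{1-z^p} \right) - 2. \]
Consequently, if $p$ is the least divisor of $d$ greater than $2$, then $\Delta(m) = O(m^{d/p-1})$, and this order is attained along multiples of $p$.
\end{theorem}

\begin{proof}
By a theorem of T\'othm\'er\'esz \cite[Theorem 2.4]{Tot18}, a configuration is recurrent if and only if every directed cycle of rotors contains a chip. We use inclusion--exclusion over the cycles without chips, which leads to a weighted form of the determinant in \cite[Theorem 1.4]{CL22}. The left side becomes a sum over sets of disjoint directed cycles. Each of the two cycles of length $d$ contributes $-1$. In the other terms, each cycle of length $2$ contributes a factor $-\zeta^{-1}$, and each uncovered vertex $v$ contributes a factor $\alpha_v = (1+\zeta^{-1})/(1-\zeta^v z)$. So the left side equals
	\[ \tr(B_0 B_1 \cdots B_{d-1}) - 2, \qquad B_v = \begin{pmatrix} \alpha_v & -\zeta^{-1} \\ 1 & 0 \end{pmatrix}. \]
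The matrix $B = B_0 \cdots B_{p-1}$ has determinant $1$, so this trace is $\tr B^{d/p} = 2T_{d/p}(\frac12 \tr B)$.

The rational function $\frac12 \tr B$ is invariant under $z \mapsto \zeta z$. It is finite at infinity, and its poles are simple and lie at $p$-th roots of unity. So it is an affine function of $z^p/(1-z^p)$. At $z = 0$ the $B_v$ are all equal, with eigenvalues $1$ and $\zeta^{-1}$, so $\frac12 \tr B = 1$. At $z = \infty$ they are all equal, with trace $0$ and square $-\zeta^{-1}I$, so $\frac12 \tr B = 1-\gamma_p$. This proves the formula.

The right side vanishes if $\gamma_p = 0$. Otherwise it is a polynomial of degree $d/p$ in $z^p/(1-z^p)$. The least divisor $p > 1$ of $d$ with $\gamma_p \neq 0$ is the least divisor greater than $2$, and the last claim follows.
\end{proof}

Taking $d = 3$ shows that the second exponent in Theorem~\ref{t.equi} is optimal for three letters as well.

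\section{Concluding Remarks}

We close with two questions that these results leave open.

\subsection*{Existence of a core}

Theorem~\ref{t.main} is an exact criterion, but for the action level by level we have only sufficient conditions. A core exists if there is no conserved quantity, if the graph is finite, or if the processors are bounded. By the example in \S\ref{s.levels} it can fail to exist otherwise. Is there a useful necessary and sufficient condition?

\subsection*{Random input}

Once the network is in a core, independent random inputs drive a random walk on $\Crit \Net$. For a finite halting network this walk has a uniform stationary distribution \cite{BL3}. For oil and water the group is infinite, and it would be interesting to describe the recurrent state that the walk typically occupies after a long time.

\end{document}
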